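\documentclass[12pt,leqno]{article}
\usepackage[a4paper, margin=24mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{hering}{Hering's theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\GammaL}{\Gamma{\rm L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Finite $2$-groups with three automorphism orbits:\\ a short proof of the classification}
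\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bors and Glasby determined the finite $2$-groups $G$ on which $\Aut(G)$ has
three orbits. We give a short proof of their theorem. Apart from textbook
facts, its only input is the list of transitive linear groups, which the
earlier proofs also use. It needs neither Dornhoff's classification, nor the
classification of Suzuki $2$-groups, nor a computer.
\end{abstract}

\section{Introduction}\label{sec1}

\subsection{Motivation and main result}

A group $G$ is a \emph{$3$-orbit group} if $\Aut(G)$ has exactly three orbits
on $G$. The finite $3$-orbit $2$-groups were classified by Bors and
Glasby~\cite{BG}, and independently by Li and Zhu~\cite{LZ1}. The result is
part of the classification of all finite $3$-orbit groups~\cite{Gla,LZ2}.
The answer is short, and our aim is to give it a proof of matching length.

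Both known proofs have two stages. The first shows that $\Aut(G)$ is solvable
when $G$ is nonabelian. It starts from Hering's theorem, which lists the finite
linear groups that are transitive on nonzero vectors. Bors and Glasby compare
the actions on $G/\Phi(G)$ and on $\Phi(G)$ by means of the automorphism groups
of $\SL_a(q)$, $\Sp_a(q)$ and $G_2(q)'$, including their graph automorphisms.
Li and Zhu, who solve a more general problem, decompose exterior squares and
use theorems of Gross~\cite{Gro} and Bryukhanova~\cite{Bry}. In the second
stage, both proofs quote Dornhoff's classification~\cite{Dor} of the groups
on which a solvable group of automorphisms has three orbits. Bors and Glasby
then use Higman's classification~\cite{Hig} and GAP to identify the exceptional
group of order $2^9$. (Their original preprint treated the second stage by a
long direct analysis of the squaring map.)

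We shorten the first stage, and replace the second by a comparison of
exponents in one polynomial. Hering's theorem is still used, so this proof, like
the earlier ones, depends on the classification of finite simple groups.
We prove the following two results, which are
\cite[Theorems~1.1 and~1.2]{BG}.

\begin{theorem}\label{solvThm}
The automorphism group of a finite nonabelian $3$-orbit $2$-group is solvable.
\end{theorem}

The word `nonabelian' is tacit in~\cite{BG}. It is needed because
$\Aut((C_4)^n)$ maps onto $\GL_n(2)$.

To state the classification we recall Higman's groups~\cite{Hig}. Given
$\F_2$-spaces $V,W$ and a biadditive map $b\colon V\times V\to W$, the rule
$(x,z)(y,z')=(x+y,\,z+z'+b(x,y))$ makes $V\times W$ a group in which
$(x,z)^2=(0,b(x,x))$. Let $W=\F_{2^n}$, $\theta\in\Aut(\F_{2^n})$ and
$\eps\in\F_{2^n}$. The groups $A(n,\theta)$ and $B(n,\theta,\eps)$ come,
respectively, from
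\begin{align*}
V&=\F_{2^n}, & b(\alpha,\gamma)&=\alpha\gamma^\theta;\\
V&=\F_{2^n}^2, & b\bigl((\alpha,\beta),(\gamma,\delta)\bigr)
  &=\alpha\gamma^\theta+\eps\alpha\delta^\theta+\beta\delta^\theta.
\end{align*}
As in~\cite{BG}, we allow $A(n,\id)\cong(C_4)^n$ and $B(1,\id,1)\cong Q_8$.

\begin{theorem}\label{mainThm}
A finite $2$-group is a $3$-orbit group if and only if it is isomorphic to one
of the following:
\begin{enumerate}[(a)]
\item $A(n,\theta)$, of order $2^{2n}$, where $n\ge1$ and $\theta$ has odd
  order (so $\theta=\id$ if $n$ is a power of~$2$);
\item $B(n,\id,\mu+\mu^{-1})$, of order $2^{3n}$, where $n\ge1$ and
  $\mu\in\F_{2^{2n}}^\times$ has order $2^n+1$;
\item $B(3,\theta,\eps)$, of order $2^9$, where $\theta\ne\id$ and
  $\eps\in\{\eta,\eta^2,\eta^4\}$ with $\eta^3+\eta+1=0$.
\end{enumerate}
Up to isomorphism, the group in \textup{(b)} depends only on $n$, and the group
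in \textup{(c)} is unique.
\end{theorem}

\subsection{Overview of the proofs}

\begin{enumerate}
\item Following Higman~\cite{Hig} and~\cite{BG}, we replace $G$ by its
squaring map $\sigma\colon V\to W$, where $V=G/\Phi(G)$ and $W=\Phi(G)$.
Either $\sigma$ is bijective or $\dim V=2\dim W$. This dichotomy is known
\cite{Hig,Gro}. In Section~\ref{sec2} we obtain it from a character sum. In the
second case, the sign of the sum shows that every involution in the group $A$
of symmetries of $\sigma$ acts trivially on $W$.

\item In Section~\ref{sec3} we exclude the insolvable groups in Hering's list.
Each has a transitive subgroup generated by involutions, which settles the case
$\dim V=2\dim W$. If $\sigma$ is bijective, then $x$ and $\sigma(x)$ have the
same stabilizer, a fact also exploited in~\cite{BG,LZ1}. Our observation is that
this stabilizer preserves the subgroup $[x,V]$, which does not contain
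$\sigma(x)$. This can be tested on the module $W$ alone, so we never have to
compare $V$ with $W$.

\item Now $V$ is a field and $A\le\GammaL_1(|V|)$. In Section~\ref{sec4} we
compose $\sigma$ with a single eigenfunction for the scalars in $A$. The result
is a monomial, with one exception, and it determines $\sigma$. Comparing
eigenvalues is Higman's technique; see~\cite{Shu,Sha,Dor} for its use with
solvable transitive groups. No novelty is claimed for the congruence involved,
Proposition~\ref{congProp}. The exception is a binary cubic form over $\F_8$.
Seen this way, the isomorphisms in part~(c) follow from the equality
$|\PGL_2(8)|=8^3-8$.
\end{enumerate}

Two routine verifications are given in the Appendix. For a vector space $X$ we
write $X^\#=X\setminus\{0\}$.

\section{From groups to squarings}\label{sec2}

Let $G$ be a finite $2$-group with a central subgroup $W$ such that $W$ and
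$V=G/W$ are elementary abelian. We write both additively. The \emph{squaring}
of $G$ is the map $\sigma\colon V\to W$, $gW\mapsto g^2$. Commutation induces
a biadditive map $V\times V\to W$, and
\begin{equation}\label{polar}
[x,y]=\sigma(x+y)+\sigma(x)+\sigma(y)\qquad(x,y\in V).
\end{equation}
Thus $G$ is abelian if and only if $\sigma$ is additive. An \emph{equivalence}
from $\sigma$ to $\tilde\sigma\colon\tilde V\to\tilde W$ is a pair of additive
bijections $\phi\colon V\to\tilde V$ and $\psi\colon W\to\tilde W$ with
$\tilde\sigma(x^\phi)=\sigma(x)^\psi$ for all $x$. The next proposition is well
known, and is proved in Subsection~\ref{app1}.

\begin{proposition}\label{liftProp}
Let $\sigma$ and $\tilde\sigma$ be squarings of $G$ and $\tilde G$.
\begin{enumerate}
\item Every equivalence from $\sigma$ to $\tilde\sigma$ is induced by an
isomorphism $G\to\tilde G$.
\item The automorphisms of $G$ that act trivially on $V$ and on $W$ form an
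abelian group, which is transitive on each coset $gW\ne W$.
\end{enumerate}
\end{proposition}

\begin{definition}
Let $A$ be the group of equivalences from $\sigma$ to itself. We call $\sigma$
\emph{transitive} if $V\ne0$, $\sigma(V^\#)=W^\#$, and $A$ is transitive on
$V^\#$. In that case $A$ is also transitive on $W^\#$, and it acts faithfully
on $V$.
\end{definition}

\begin{proposition}\label{dictProp}
A finite $2$-group $G$ is a $3$-orbit group if and only if it has a transitive
squaring. If so, $\Aut(G)$ maps onto $A$ with abelian kernel.
\end{proposition}

\begin{proof}
A $3$-orbit $2$-group has at most three element orders and is not elementary
abelian. So its orbits consist of the elements of orders $1$, $2$ and $4$. Some
involution is central, hence all are, and $W=\{g\mid g^2=1\}$ is a central
subgroup containing all squares. Some involution is a square, hence all are.
The resulting squaring is therefore transitive. Conversely, if $\sigma$ is
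transitive, then $W=\{g\mid g^2=1\}$ is characteristic, and the remaining claims
follow from Proposition~\ref{liftProp}.
\end{proof}

From now on $\sigma$ is a transitive squaring, $m=\dim V$ and $n=\dim W$.

\begin{proposition}\label{dichProp}
One of the following holds:
\begin{enumerate}
\item $m=n$ and $\sigma$ is bijective;
\item $m=2n$, each element of $W^\#$ has $2^n+1$ preimages, and every involution
in $A$ acts trivially on $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
By transitivity, each element of $W^\#$ has $s=(2^m-1)/(2^n-1)$ preimages.
Hence $n\mid m$ and $s=1+2^n+\dots+2^{m-n}$. Let $\lambda\colon W\to\F_2$ be any
nonzero linear form. Then $Q=\lambda\circ\sigma$ is a quadratic form, and
\[
S:=\sum_{x\in V}(-1)^{Q(x)}=1+s\sum_{w\in W^\#}(-1)^{\lambda(w)}=1-s.
\]
Let $R$ be the radical of the bilinear form $\lambda([x,y])$. Since $Q$ is
additive on $R$,
\[
S^2=\sum_{y\in V}(-1)^{Q(y)}\sum_{x\in V}(-1)^{\lambda([x,y])}
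   =2^m\sum_{y\in R}(-1)^{Q(y)}\in\{0,\,2^m|R|\}.
\]
So $s-1$ is zero or a power of $2$, and therefore $m=n$ or $m=2n$.

Suppose that $m=2n$. Then $S=-2^n$ and $R=0$. Thus $Q$ is nondegenerate and,
as $S<0$, of minus type: it vanishes on no subspace of dimension $n$. If $t\in A$
is an involution, then $(t-1)^2=0$ on $V$, so the fixed space $C_V(t)$ has
dimension at least $n$. Since $\sigma$ maps $C_V(t)$ into $C_W(t)$, the form
$\lambda$ does not vanish on $C_W(t)$. This holds for every $\lambda\ne0$, so
$C_W(t)=W$.
\end{proof}

\section{Excluding insolvable groups: proof of
Theorem~\texorpdfstring{\ref{solvThm}}{1.1}}\label{sec3}

We use the theorem of Huppert~\cite{Hup} and Hering~\cite{Her} in
characteristic $2$, in the form given in~\cite[Appendix~1]{Lie}.

\begin{hering}
Let $X=\F_2^d$, and let $H\le\GL(X)$ be transitive on $X^\#$. Then one of the
following holds:
\begin{enumerate}
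\item $H\le\GammaL_1(2^d)$ for some identification of $X$ with $\F_{2^d}$;
\item for some identification of $X$ with $\F_q^a$, where $a\ge2$, the group $H$
contains $\SL_a(q)$, or $\Sp_a(q)$ with $a$ even, or $G_2(q)'$ with $a=6$, acting
naturally;
\item $d=4$, and $H$ is isomorphic to $\Alt(6)$ or $\Alt(7)$.
\end{enumerate}
The subgroups named in \textup{(2)} are themselves transitive on $X^\#$.
\end{hering}

We need only the following consequence.

\begin{proposition}\label{linProp}
Let $H\le\GL(X)$ be transitive on $X^\#$, and suppose that case \textup{(1)}
does not hold. Then $d\ge3$, and for some identification $X=\F_q^a$ with $a\ge2$
there is an insolvable subgroup $L\le H\cap\GL_a(q)$ such that:
\begin{enumerate}
\item $L$ is transitive on $X^\#$ and is generated by involutions;
\item if $w\in X^\#$, and $I$ is an additive subgroup of $X$ that is invariant
under the stabilizer $L_w$, then $w\in I$ or $I\subseteq\F_qw$.
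\end{enumerate}
\end{proposition}

\begin{proof}
We have $d\ge3$, since $\GL_d(2)=\GammaL_1(2^d)$ for $d\le2$. The group
$\Sp_{2k}(q)$ contains the field extension subgroup $\Sp_2(q^k)=\SL_2(q^k)$.
In $\GL_4(2)\cong\Alt(8)$, a subgroup isomorphic to $\Alt(5)$ or $\Alt(6)$ moves
at most six of the eight points. So the subgroups $\Alt(6)$ are the two-point
stabilizers, and each contains a conjugate of $\SL_2(4)\cong\Alt(5)$. Hence in all
cases $H$ contains a group $L=\SL_a(q)$ or $L=G_2(q)'$. It is insolvable
because $d\ge3$. It satisfies (1), as $\SL_a(q)$ is generated by transvections
and $G_2(q)'$ is simple of even order.

There are an $\F_q$-basis $v_1,\dots,v_a$ of $X$ and elements $u_c\in L$, one for
each $c\in\F_q^\times$, such that
\begin{equation}\label{regular}
v_1^{u_c}=v_1,\qquad v_2^{u_c}=v_2+cv_1,\qquad
v_i^{u_c}\in v_i+\F_q^\times v_{i-1}+\sum_{j<i-1}\F_qv_j\quad(i\ge3).
\end{equation}
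This is obvious for $\SL_a(q)$. For $G_2(q)'$, such elements are written down in
Subsection~\ref{app2}. To prove (2) we may assume, by transitivity, that
$w=v_1$. Suppose that $I$ contains a vector outside $\F_qv_1$. Applying $u_1-1$ a
suitable number of times gives a vector $\alpha v_1+\beta v_2\in I$ with
$\beta\ne0$. Applying $u_{1/\beta}-1$ to this vector gives $v_1\in I$.
\end{proof}

\begin{proposition}\label{semilinProp}
If $\sigma$ is not additive, then $A\le\GammaL_1(2^m)$ for some identification
of $V$ with $\F_{2^m}$.
\end{proposition}

\begin{proof}
Suppose not. By Proposition~\ref{linProp} with $X=V$, we have $m\ge3$, and $A$
has an insolvable subgroup that is transitive on $V^\#$ and generated by
involutions. If $m=2n$, this subgroup acts trivially on $W$ by
Proposition~\ref{dichProp}. Then $\sigma$ is constant on $V^\#$, so $n=1$ and
$m=2$, a contradiction.

Hence $\sigma$ is bijective, and $A$ acts faithfully on $W$. As $A$ is
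insolvable, we can apply Proposition~\ref{linProp} with $X=W$, and write
$W=\F_q^a$. Let $x\in V^\#$. The additive subgroup $[x,V]$ of $W$ is invariant
under $A_x=A_{\sigma(x)}$. It does not contain $\sigma(x)$, since
$[x,y]=\sigma(x)$ would give $\sigma(x+y)=\sigma(y)$ by~\eqref{polar}. Therefore
$[x,V]\subseteq\F_q\sigma(x)$. By symmetry,
\[
[x,y]\in\F_q\sigma(x)\cap\F_q\sigma(y)\qquad(x,y\in V^\#).
\]
So $[x,y]=0$ whenever $\sigma(y)\notin\F_q\sigma(x)$. For fixed $x$, this
accounts for $q^a-q\ge|V|/2$ nonzero vectors $y$, so the additive map
$y\mapsto[x,y]$ is zero. Thus $\sigma$ is additive, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{solvThm}]
The group $\GammaL_1(2^m)$ is metacyclic. Now apply
Propositions~\ref{dictProp} and~\ref{semilinProp}.
\end{proof}

\section{Proof of Theorem~\texorpdfstring{\ref{mainThm}}{1.2} and the
exceptional group}\label{sec4}

The first proposition explains why there is an exception, and the second
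identifies it.

\begin{proposition}\label{congProp}
Let $2^m-1=eN$, where $e\mid m$. Then the integers $2^i+2^j$ with
$0\le i\le j<m$ are pairwise incongruent modulo $N$, unless $m=6$ and $N=21$. In
that case the only congruences are $3\equiv24$, $6\equiv48$ and $12\equiv33$.
\end{proposition}

\begin{proof}
Suppose that $2^i+2^j\equiv2^k+2^l\pmod N$ with $\{i,j\}\ne\{k,l\}$. Since
$2^m\equiv1$, we may shift all four exponents cyclically modulo $m$. They cut
the cycle $\mathbb Z/m\mathbb Z$ into at most four arcs, one of which has length at
least $g=\lceil m/4\rceil$. So we may assume that $0\le i,j,k,l\le m-g$. The two
sides are then distinct integers between $2$ and $2^{m-g+1}$. Hence
$N\le2^{m-g+1}-2$, and
\[
2^{g-1}<e\le m\le4g.
\]
This forces $g\le5$, so $m\le20$. In this range $\gcd(m,2^m-1)>1$ only for
$m=6,12,18,20$. For these values the gcd is $3,3,9,5$, whereas $2^{g-1}$ is
$2,4,16,16$. Hence $m=6$ and $e=3$. The last sentence follows on reducing the
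numbers $2^i+2^j$ modulo $21$.
\end{proof}

By an \emph{anisotropic cubic} we mean a map $\F_8^2\to\F_8$ that is given by a
homogeneous cubic polynomial and vanishes only at $0$.

\begin{proposition}\label{cubicProp}
Any two anisotropic cubics are equivalent. The squaring of each group in
Theorem~\textup{\ref{mainThm}(c)} is equivalent to an anisotropic cubic.
\end{proposition}

\begin{proof}
An anisotropic cubic is irreducible, so it is determined up to a scalar by one
of its roots in $\F_{512}\setminus\F_8$. The group $\PGL_2(8)$ acts semiregularly
on this set, because a fixed point of a nonidentity element has degree at most $2$
over $\F_8$. The group and the set both have $504$ elements, so the action is
transitive. This proves the first claim.

The squaring of $B(3,\theta,\eps)$ is
$\alpha^{1+\theta}+\eps\alpha\beta^\theta+\beta^{1+\theta}$. For
$\theta\colon x\mapsto x^2$ this is $\alpha^3+\eps\alpha\beta^2+\beta^3$. For
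$\theta\colon x\mapsto x^4$ its square is
$\beta^3+\eps^2\beta\alpha^2+\alpha^3$. A nontrivial zero of either form would
give $\rho\in\F_8^\times$ with $\rho^2+\rho^{-1}$ Galois conjugate to $\eta$. But
up to conjugacy $\rho$ is $1$, $\eta$ or $\eta^3$, and then $\rho^2+\rho^{-1}$ is
$0$, $1$ or $\eta^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainThm}]
By Propositions~\ref{liftProp} and~\ref{dictProp}, we must determine the
transitive squarings $\sigma$ up to equivalence. If $\sigma$ is additive, then
it is an additive bijection, hence equivalent to the squaring $x\mapsto x^2$ of
$A(n,\id)$. So by Proposition~\ref{semilinProp} we may assume that
$V=F:=\F_{2^m}$ and $A\le\GammaL_1(2^m)$.

Let $C=A\cap F^\times=\langle\gamma\rangle$ have order $N$ and index $e$ in
$F^\times$. The group $A/C$ embeds in $\Aut(F)$ and permutes the $e$ orbits of
$C$ on $F^\times$ transitively. Hence $e\mid m$.

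The additive maps $W\to F$ form a nonzero $F$-space on which $\gamma$ acts
linearly. As the polynomial $T^N-1$ splits over $F$, there is an eigenvector
$\ell$. Put $f=\ell\circ\sigma\colon F\to F$. Then $f\ne0$, because $\sigma$ is
onto, and $f(\gamma x)=\kappa f(x)$ for a constant $\kappa$. By~\eqref{polar},
$f$ is a homogeneous quadratic polynomial in the $\F_2$-coordinates of $x$, with
coefficients in $F$. Each coordinate is an $F$-linear combination of the powers
$x^{2^i}$. Therefore
\[
f(x)=\sum_{0\le i\le j<m}a_{ij}x^{2^i+2^j}\qquad(a_{ij}\in F).
\]
These monomials are distinct characters of $F^\times$, hence linearly
independent. So $\gamma^{2^i+2^j}=\kappa$ whenever $a_{ij}\ne0$, and all
exponents that occur are congruent modulo $N$. We now apply
Proposition~\ref{congProp}. After composing $\ell$ with an automorphism of $F$
and a scalar, we are in one of two cases.

\medskip\noindent
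\emph{Case 1: $f(x)=x^{1+2^k}$ with $0\le k\le m/2$.}
Since $\sigma$ is onto and $f$ vanishes only at $0$, the map $\ell$ is injective.
Thus $\sigma$ is equivalent to $f\colon F\to\ell(W)$.

If $m=n$, then $f$ is bijective. The automorphism
$\theta\colon x\mapsto x^{2^k}$ must have odd order. Otherwise, with $\F_r$ its
fixed field, $F$ would contain $\F_{r^2}$, and $f$ would map $\F_{r^2}$ into
$\F_r$. So $f$ is the squaring of a group $A(n,\theta)$ in (a).

If $m=2n$, then $x^{1+2^k}=1$ has $2^n+1$ solutions by
Proposition~\ref{dichProp}. As $k\le n$, we get $k=n$, so $f$ is the norm map
$F\to\F_{2^n}$. For any $\mu$ of order $2^n+1$, the elements $1,\mu$ form an
$\F_{2^n}$-basis of $F$, and
\[
f(\alpha+\beta\mu)=(\alpha+\beta\mu)(\alpha+\beta\mu^{-1})
=\alpha^2+(\mu+\mu^{-1})\alpha\beta+\beta^2\qquad(\alpha,\beta\in\F_{2^n}).
\]
So the norm is equivalent to the squaring of the group in (b), for every choice
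of $\mu$.

\medskip\noindent
\emph{Case 2: $m=6$ and $f(x)=x^3+\delta x^{24}$ with $\delta\in F$.}
Multiplying $x$ by a cube root of unity does not change $f(x)$, so each nonzero
value of $f$ has a number of preimages divisible by $3$. If $\sigma$ were
bijective, this number would be $|\ker\ell|$, a power of $2$. Hence $n=3$.

For $c\in\F_8$ we have $f(cx)=c^3f(x)$, and cubing permutes $\F_8$. So
$\ell(W)=f(F)$ is a nonzero $\F_8$-subspace of $F$. As $|W|=8$, the map $\ell$ is
a bijection onto an $\F_8$-line. Choose an $\F_8$-linear map
$\pi\colon F\to\F_8$ that is nonzero on this line. Then $\sigma$ is equivalent to
\[
x\mapsto\pi\bigl(x^3+\delta(x^8)^3\bigr).
\]
Since $x$ and $x^8$ are linear in the two $\F_8$-coordinates of $x$, this is a
cubic form. Like $\sigma$, it vanishes only at $0$. By
Proposition~\ref{cubicProp}, $\sigma$ is equivalent to the squaring of each group
in (c).

\medskip\noindent
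\emph{The converse.}
In (a), $x^{1+\theta}=1$ implies $x^{\theta^2}=x$. As $\theta$ has odd order,
$x^\theta=x$, and so $x=1$. Thus the squaring is bijective. In (b) the squaring
is the norm, which maps $\F_{2^{2n}}^\times$ onto $\F_{2^n}^\times$. In both cases
$\sigma(cx)=\sigma(c)\sigma(x)$, so $A$ contains all nonzero scalars and $\sigma$
is transitive.

For (c) we use Dornhoff's model, with symmetries as in~\cite[Section~4]{BG}.
Let $\F_{64}^\times=\langle\omega\rangle$ and $\tau(x)=\Tr(\omega x^3)$, where
$\Tr$ is the trace to $\F_8$. The kernel of $\Tr$ is $\F_8$, which consists of
cubes, so $\tau$ is an anisotropic cubic. Moreover,
\[
\tau(cx)=c^3\tau(x)\quad\text{for }c\in\langle\omega^3\rangle,
\qquad\qquad\tau(\omega x^4)=\tau(x)^4.
\]
The first identity shows that $\tau$ is onto. The map $x\mapsto\omega x^4$
permutes the three cosets of $\langle\omega^3\rangle$ cyclically, so the two
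identities together show that $\tau$ is transitive. By
Proposition~\ref{cubicProp}, the squarings in (c) are all equivalent to $\tau$.
\end{proof}

\begin{remark}
The group in (c) does not occur in (a) or (b). By comparing orders, we need only
show that an anisotropic cubic is not equivalent to the norm $\F_{64}\to\F_8$.
For the norm, the subspaces $\{y\mid[x,y]=0\}$ with $x\ne0$ are the nine lines
$\F_8x$, and the norm is additive on each of them. An equivalent cubic would have
nine corresponding subspaces of order $8$. Its scalar symmetries form a group of
order $7$, which would stabilize one of these. That subspace would be an
$\F_8$-line on which the cubic is additive. This is impossible, as $c\mapsto c^3$
is not additive on $\F_8$.
\end{remark}

\section{Appendix}

\subsection{Proof of Proposition~\texorpdfstring{\ref{liftProp}}{2.1}}\label{app1}

(1) Let $(\phi,\psi)$ be an equivalence, and let $g_1,\dots,g_m\in G$ lift a
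basis $x_1,\dots,x_m$ of $V$. Take the relations of $W$, the relations saying
that $W$ is central, and the relations $g_i^2=\sigma(x_i)$ and
$[g_i,g_j]=[x_i,x_j]$. They hold in $G$ and define a group of order at most
$2^m|W|$, so they present $G$. By~\eqref{polar}, the elements $w^\psi$ and
arbitrary lifts of the $x_i^\phi$ satisfy the same relations. They generate
$\tilde G$, and $|\tilde G|=|G|$, so we obtain the required isomorphism.

(2) These automorphisms are the maps $g\mapsto g\cdot h(gW)$ with
$h\in\Hom(V,W)$. They form a group isomorphic to $\Hom(V,W)$, and $h(gW)$ can be
any element of $W$ when $g\notin W$.\qed

\subsection{Unipotent elements of \texorpdfstring{$G_2(q)'$}{G2(q)'}}\label{app2}

We exhibit elements satisfying~\eqref{regular}, using the standard description
of $G_2(q)$, $q$ even, on its $6$-dimensional module; see for
instance~\cite[Section~4.3]{Wil}. Let $r$ and $s$ be the short and the long
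simple root. The module has a basis $v_1,\dots,v_6$ of weight vectors, whose
weights are the short roots
\[
2r+s,\quad r+s,\quad r,\quad -r,\quad -r-s,\quad -2r-s.
\]
The positive root elements are unitriangular in this basis. For a unitriangular
matrix $u$, let $D(u)\in\F_q^5$ have as its $i$th entry the coefficient of $v_i$
in $v_{i+1}^u$. Then $D(uu')=D(u)+D(u')$. Consecutive weights differ by
$r,s,2r,s,r$, and accordingly
\[
D(x_r(c))=(c,0,c^2,0,c),\qquad D(x_s(c))=(0,c,0,c,0),
\]
while $D$ vanishes on the other positive root groups. Put
\[
u_c=x_r(c)\,x_{r+s}(c)\cdot x_s(c)\,x_{3r+s}(c).
\]
Then $D(u_c)=(c,c,c^2,c,c)$, which gives~\eqref{regular}. The Weyl group is
transitive on the roots of each length, so the first two factors are conjugate
involutions, as are the last two. Hence $u_c\in G_2(q)'$, even when $q=2$.

\end{document}
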